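\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\G{\Gamma}
\def\NN{\mathcal{N}}
\def\scrc{\mathcal{C}}
\def\xc{X(\scrc)}
\def\tixc{\widetilde{X(\scrc)}}

\begin{document}

\title[$L^2$--Betti numbers of plane curves]
{$L^2$--Betti numbers of plane curves via a central loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S20; Secondary 14H30, 20J05}
\keywords{$L^2$--Betti numbers, curve complements, central elements}

\begin{abstract}
Friedl, Leidy and Maxim \cite{FLM09} proved that if a curve in $\C^2$ is
transverse to the line at infinity, then the $L^2$--Betti numbers of its
complement, for any admissible homomorphism, vanish outside degree two.
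We give a short elementary proof, based on the fact that a large circle
in a generic line is central in the fundamental group. The same fact
yields their bound for the infinite cyclic cover.
\end{abstract}

\maketitle

\section{Introduction}

Let $\scrc\subset\C^2$ be a reduced algebraic curve of degree $d\geq1$
and put $\xc=\C^2\setminus\scrc$. (Removing a regular neighborhood of
$\scrc$ instead gives the same homotopy type.) We say that $\scrc$ is
\emph{transverse at infinity} if its projective completion meets the line
at infinity transversely, that is, in $d$ distinct points. The total
linking homomorphism $\phi:\pi_1(\xc)\to\Z$ takes the value $1$ on every
positively oriented meridian of $\scrc$. A homomorphism $\alpha$ from
$\pi_1(\xc)$ to a countable group $\G$ is \emph{admissible} if $\phi$
factors through it. The associated $L^2$--Betti numbers
$b_p^{(2)}(\xc,\alpha)$ are defined in Section \ref{section:l2}.

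Our aim is a simple proof of the main theorem of Friedl, Leidy and Maxim
\cite[Theorem~1.1]{FLM09}, a counterpart for curves of the result of
\cite{DJL07} on hyperplane arrangements.

\begin{theorem}\label{mainthm}
If the reduced curve $\scrc\subset\C^2$ is transverse at infinity and
$\alpha:\pi_1(\xc)\to\G$ is admissible, then
\[
b_p^{(2)}(\xc,\alpha)=
\begin{cases}0&\text{if }p\neq2,\\ \chi(\xc)&\text{if }p=2.\end{cases}
\]
\end{theorem}

The point is to show that $b_1^{(2)}$ vanishes. In \cite{FLM09} the
Milnor fibrations of the singular points are glued into a fibration of
the boundary of a neighborhood of $\scrc$ over $S^1$. The shortest proof
we know of is due to Maxim \cite{Ma14}; it uses the link at infinity and
the Milnor fibration of a homogeneous polynomial, and it also applies to
hypersurfaces. Both proofs then invoke L\"uck's vanishing theorem for
mapping tori \cite[Theorem~1.39]{Lu02}, and carry the result over to
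$\xc$ by a Lefschetz theorem and a comparison of $L^2$--Betti numbers.

The proof below calls on none of these results. Projecting to a
coordinate axis shows that a large circle $z$ in a vertical line is
central in $\pi_1(\xc)$. On $1$--chains the relation $zw=wz$ reads
\[ (z-1)[w]=(w-1)[z]. \]
Since $\phi(z)=d$, the element $\alpha(z)$ has infinite order, and so
$z-1$ can be cancelled without affecting dimensions. Thus, up to
dimension zero, every $1$--chain is homologous to a multiple of $[z]$,
and no non--zero multiple of $[z]$ is a cycle. We prove all of this
directly. Beyond elementary topology we quote just two facts, both of
which the earlier proofs need as well: the von Neumann dimension is
additive, and $\xc$ has the homotopy type of a finite $2$--complex.

The ideas that we combine are not new. The projection argument is that of
Zariski and van Kampen \cite{Za29,vK33}, and the centrality of $z$ is
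classical (cf.\ \cite{Ok76} and \cite[(2.1)]{LM07}). That an infinite
center kills the $L^2$--Betti numbers of a group is a case of a theorem
of Cheeger and Gromov \cite{CG86}; see also \cite{MV07} for degree one.
Circle factors are the source of vanishing in \cite{DJL07}, and Fox
calculus with the central generator of a Hopf link group is applied to
Alexander--type invariants of curves in \cite{MW16,EM18}. Our contribution
is to observe that centrality alone proves Theorem \ref{mainthm}, for
every $\G$.

The same argument gives the second theorem of \cite{FLM09}. Let $\tixc$
be the cover of $\xc$ with fundamental group $\ker\phi$, and let
$\tilde\alpha:\ker\phi\to\alpha(\ker\phi)$ be the restriction of
$\alpha$.

\begin{theorem}\label{mainthm2}
Let $\scrc$ and $\alpha$ be as in Theorem \ref{mainthm}. Suppose that the
singular points of $\scrc$ are $P_1,\dots,P_s$, where $P_i$ has $n_i$
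branches and Milnor number $\mu(\scrc,P_i)$. Let $g$ be the genus of the
normalized projective completion, summed over its components. Then
\[
b_1^{(2)}(\tixc,\tilde\alpha)\leq(d-1)^2
\leq\sum_{i=1}^s\big(\mu(\scrc,P_i)+n_i-1\big)+2g+d.
\]
\end{theorem}

The inequality between the outer terms is \cite[Theorem~1.2]{FLM09}.
A bound in terms of $d$ alone was given for the Cochran--Harvey
invariants in \cite[Corollary~4.8]{LM06}, and its extension to
$L^2$--Betti numbers is anticipated in the final remarks of \cite{FLM09}.

\section{$L^2$--Betti numbers}\label{section:l2}

\subsection{The von Neumann algebra and its dimension function}

Let $\G$ be a countable group, acting on $l^2(\G)$ by left translation.
The weak closure of $\C[\G]$ among the bounded operators on $l^2(\G)$ is
the von Neumann algebra $\NN=\NN(\G)$. Every left $\NN$--module $A$ has a
dimension $\dim A\in[0,\infty]$. All we need to know is that $\dim\NN=1$
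and that
\[ \dim A=\dim A'+\dim A/A' \]
for every submodule $A'\subset A$
\cite[Theorem~6.7 and Definition~6.20]{Lu02}.

\begin{lemma}\label{lem:dimzero}
If $\gamma\in\G$ has infinite order, then $\dim\NN/\NN(\gamma-1)=0$.
\end{lemma}

\begin{proof}
Let $e\in l^2(\G)$ be the characteristic function of the identity. An
operator $a\in\NN$ commutes with right translations, so it is determined
by $a(e)$. If $a\gamma=a$, then the square--summable function $a(e)$ is
constant on the left cosets of the infinite group $\langle\gamma\rangle$,
so $a=0$. Hence $\NN(\gamma-1)\cong\NN$ has dimension $1$.
\end{proof}

\subsection{The definition, and chains of degree one}\label{section:chains}

Let $Y$ be a connected CW--complex with universal cover $\widehat Y$ and
fundamental group $\pi$. A homomorphism $\alpha:\pi\to\G$ lets $\pi$ act
on $\NN$ and on its modules; we omit $\alpha$ when writing this action.
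Put
\[
C_*=\NN\otimes_{\Z[\pi]}C_*(\widehat Y),\qquad H_p=H_p(C_*),\qquad
b_p^{(2)}(Y,\alpha)=\dim H_p.
\]
We use cellular chains. Singular chains give the same homology, so these
numbers are homotopy invariants (cf.\ \cite[Section~6.5]{Lu02}). If $Y$
is finite, then additivity gives
\begin{equation}\label{eq:euler}
\sum_p(-1)^p\,b_p^{(2)}(Y,\alpha)=\sum_p(-1)^p\dim C_p=\chi(Y).
\end{equation}

After collapsing a maximal tree we may assume that $Y$ has one vertex,
so that $C_0=\NN$. With $M=C_1/\partial C_2$ we have the exact sequence
\begin{equation}\label{eq:exact}
0\to H_1\to M\xrightarrow{\ \partial\ }\NN\to H_0\to0.
\end{equation}
Fix a vertex $o\in\widehat Y$. For $w\in\pi$ let $[w]\in M$ be the class
of an edge path from $o$ to $wo$. It is independent of the path because
$\widehat Y$ is simply connected, and
\[ \partial[w]=w-1,\qquad [vw]=[v]+v[w]. \]
Every edge of $Y$ lifts to such a path, so the classes $[w]$ generate
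$M$. By the product rule, which also gives $[w^{-1}]=-w^{-1}[w]$, it is
enough to let $w$ run through a generating set of $\pi$.

\subsection{The $L^2$--Betti numbers and central elements}

\begin{proposition}\label{prop:vanish}
Suppose that $\pi$ is finitely generated and has a central element $z$
such that $\alpha(z)$ has infinite order. Then
$b_0^{(2)}(Y,\alpha)=b_1^{(2)}(Y,\alpha)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dimzero} the module $Q=\NN/\NN(z-1)$ has dimension
zero. Since $\partial[z]=z-1$, the module $H_0$ is a quotient of $Q$, and
so $\dim H_0=0$. Expanding $[zw]=[wz]$ gives
\[ (z-1)[w]=(w-1)[z]. \]
Thus $M/\NN[z]$ is generated by finitely many elements, each of which is
killed by $z-1$. It is therefore a quotient of some $Q^k$, and
$\dim M=\dim\NN[z]\leq1$. Now \eqref{eq:exact} gives
$\dim H_1=\dim M-1\leq0$.
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{mainthm2}}

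\subsection{Plane algebraic curves and their fundamental groups}

We begin with the standard fact that simple roots move by an isotopy.

\begin{lemma}\label{lem:roots}
Let $h\in\C[u,t]$ be monic in $t$, and suppose that the roots of
$h(u_0,\cdot)$ are simple. Then there are a disk $D$ around $u_0$ and a
homeomorphism $(u,t)\mapsto(u,\Psi_u(t))$ of $D\times\C$, equal to the
identity for large $|t|$, such that $\Psi_u$ maps the roots of
$h(u_0,\cdot)$ onto those of $h(u,\cdot)$.
\end{lemma}

\begin{proof}
Near $u_0$ the roots are continuous functions $t_i(u)$. Choose smooth
compactly supported functions $\rho_i:\C\to\R$, with $\rho_i$ equal to
$1$ at $t_i(u_0)$ and to $0$ at $t_j(u_0)$ for $j\neq i$, and put
\[ \Psi_u(t)=t+\sum_i\rho_i(t)\big(t_i(u)-t_i(u_0)\big). \]
For $u$ near $u_0$ the sum is $\frac12$--Lipschitz in $t$. By the
contraction principle $\Psi_u$ has an inverse, which is continuous in
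$(u,t)$.
\end{proof}

\begin{proposition}\label{prop:central}
If $\scrc$ is reduced of degree $d$ and transverse at infinity, then
$\pi_1(\xc)$ is generated by positively oriented meridians
$m_1,\dots,m_d$ whose product $z=m_1\cdots m_d$ is central.
\end{proposition}

\begin{proof}
Write $X=\xc$. After a linear change of coordinates, $\scrc$ is the zero
set of a square--free polynomial
\[ f(x,y)=y^d+c_1(x)y^{d-1}+\dots+c_d(x) \]
of degree $d$. Its discriminant with respect to $y$ is non--zero, so
$f(x,\cdot)$ has simple roots for all $x$ outside a finite set $\Delta$.
Let $q:X\to\C$ be the projection $q(x,y)=x$. Fix a large real number $R$
and put $F=q^{-1}(R)$, a complex line with $d$ punctures.

\smallskip
\emph{The loops in $F$ generate $\pi_1(X)$.}
The map
\[ \sigma(x)=\big(x,\,1+|c_1(x)|+\dots+|c_d(x)|\big) \]
is a section of $q$ over all of $\C$, since at these points $y^d$
outweighs the other terms of $f$. Take $\sigma(R)$ as base point; as $F$
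is connected, the claim does not depend on this choice. Any loop $\ell$
in $X$ can be moved off the lines $x\in\Delta$, which have real
codimension two. Over $\C\setminus\Delta$ the map $q$ is a fiber bundle,
by Lemma \ref{lem:roots}. The loop
$\ell\cdot(\sigma\circ q\circ\ell)^{-1}$ has null--homotopic projection to
$\C\setminus\Delta$, so it is homotopic to a loop in $F$. But
$\sigma\circ q\circ\ell$ contracts in $\sigma(\C)\subset X$. Hence $\ell$
is homotopic in $X$ to a loop in $F$.

\smallskip
\emph{A large circle in $F$ commutes with the loops in $F$.}
In the coordinates $u=1/x$, $t=y/x$ the curve is given by the polynomial
$h(u,t)=u^df(1/u,t/u)$, which is monic of degree $d$ in $t$.
Transversality at infinity says exactly that the roots of $h(0,\cdot)$
are simple. As $R$ is large, Lemma \ref{lem:roots} with $u_0=0$ gives a
product structure
\[ q^{-1}\{|x|=R\}\cong S^1\times F \]
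in which, for every large real $T$, the circle $t=T$ is a factor $S^1$.
Take $(R,RT)\in F$ as base point. This circle is the loop
\[ z(\theta)=(Re^{i\theta},\,RTe^{i\theta}),\qquad0\leq\theta\leq2\pi. \]
It commutes with the loops in $F$, so it is central in $\pi_1(X)$.

For large $T$, all roots of $f(x,\cdot)$ with $|x|\leq R$ have modulus
less than $RT$. We can then deform the first coordinate of $z$ linearly
to the constant $R$ without meeting $\scrc$. This turns $z$ into a
positively oriented circle in $F$ enclosing all $d$ punctures. Such a
circle is the product of a standard basis $m_1,\dots,m_d$ of $\pi_1(F)$,
and the $m_i$ are positively oriented meridians of $\scrc$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

The central element $z$ of Proposition \ref{prop:central} satisfies
$\phi(z)=d\neq0$. Since $\phi$ factors through $\alpha$, the order of
$\alpha(z)$ is infinite, and Proposition \ref{prop:vanish} gives
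$b_p^{(2)}(\xc,\alpha)=0$ for $p=0,1$. Being a smooth affine surface,
$\xc$ is homotopy equivalent to a finite CW--complex of dimension at most
two (the Andreotti--Frankel theorem, cf.\ \cite[Theorem~1.6.8]{Di92}).
Hence $b_p^{(2)}(\xc,\alpha)=0$ for $p>2$, and \eqref{eq:euler} gives
$b_2^{(2)}(\xc,\alpha)=\chi(\xc)$. \qed

\subsection{Proof of Theorem \ref{mainthm2}}

By Proposition \ref{prop:central} the group $G=\pi_1(\xc)/\langle z\rangle$
is generated by $m_1,\dots,m_{d-1}$. As $\phi(z)=d$, the group $\ker\phi$
maps isomorphically onto the kernel of the epimorphism $G\to\Z/d$ induced
by $\phi$. By Schreier's index formula, $\ker\phi$ is therefore generated
by $1+d(d-2)=(d-1)^2$ elements. Apply Section \ref{section:chains} to
$(\tixc,\tilde\alpha)$. The module $M$ is then generated by $(d-1)^2$
elements, and \eqref{eq:exact} gives
\[ b_1^{(2)}(\tixc,\tilde\alpha)\leq\dim M\leq(d-1)^2. \]

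For the second inequality, let $r$ be the number of irreducible
components of $\scrc$ and let $\delta_i$ be the delta invariant of $P_i$.
There are no singular points at infinity, so the genus formula and
Milnor's formula \cite[Theorem~10.5]{Mi68} read
\[
g-r+1=\frac{(d-1)(d-2)}{2}-\sum_{i=1}^s\delta_i,\qquad
2\delta_i=\mu(\scrc,P_i)+n_i-1.
\]
Together they give
\[ \sum_{i=1}^s\big(\mu(\scrc,P_i)+n_i-1\big)+2g+d=(d-1)^2+2r-1, \]
which exceeds $(d-1)^2$. \qed

\begin{remark}
\begin{enumerate}
\item The proof shows that Theorem \ref{mainthm} holds for every
$\alpha$, admissible or not, for which $\alpha(z)$ has infinite order.
This condition cannot be dropped. The complement of $d\geq3$ lines
through a point is homotopy equivalent to $S^1\times W$, where $W$ is a
wedge of $d-1$ circles, and the projection onto $\pi_1(W)$ gives
$b_1^{(2)}=d-2$.
\item For the same curves and $\alpha=\phi$, the first inequality of
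Theorem \ref{mainthm2} is an equality. Indeed, $G$ is then free of rank
$d-1$, so $\ker\phi$ is free of rank $(d-1)^2$, and
$b_1^{(2)}(\tixc,\tilde\alpha)$ is its ordinary first Betti number.
\end{enumerate}
\end{remark}

\end{document}
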